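\documentclass[letterpaper,USenglish,autoref]{lipics-v2021}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{proof}

\title{Completeness of Substructural Parametricity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\lolli}{\multimap}
\newcommand{\fuse}{\bullet}
\newcommand{\twist}{\mathbin{\circ}}
\newcommand{\rarrow}{\twoheadrightarrow}
\newcommand{\lunder}{\rightarrowtail}
\newcommand{\ap}{\triangleleft}
\newcommand{\one}{\mb{1}}
\newcommand{\semi}{\mathrel{;}}
\newcommand{\evalsto}{\mathrel{\hookrightarrow}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\match}{\mb{match}\;}
\newcommand{\rb}[1]{\lfloor #1 \rfloor}
\newcommand{\nf}[1]{\overline{#1}}
\newenvironment{rules}{\[\begin{array}{c}}{\end{array}\]}

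\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
  Free theorems for ordered and linear types can be derived from a logical
  predicate on closed terms that is indexed by a monoid.  Its fundamental
  theorem says that well-typed terms satisfy the predicate.  We prove the
  converse: an untyped term that satisfies the predicate is extensionally equal
  to a well-typed one.  This holds for a class of types that contains all prenex
  types built from products and ordered, linear, and unrestricted functions, at
  any order.  A single monoid suffices.  For purely ordered types it can be the
  free monoid on two generators, and for purely linear types the natural
  numbers.  We show that the converse fails once hypotheses may be polymorphic
  or may return units or sums.  For functions on lists and trees it holds at
  every finite approximation of the type, and no effective system of total
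  programs can achieve it for recursive arguments in general.  We also extend
  the fundamental theorem itself to three modes at once and to general inductive
  and coinductive types.
\end{abstract}

\section{Introduction}

A polymorphic type constrains the behavior of its
inhabitants~\cite{Reynolds83,Wadler89}, and a substructural polymorphic type
constrains it further.  A linear function from lists to lists that is
polymorphic in the elements can only permute them.  An ordered one cannot even
do that.

Aberl\'e, Martens, and Pfenning~\cite{AMP25}, joined by Crary in the published
version~\cite{ACMP25}, give a uniform method for proving such facts.  They
define a predicate $m \Vdash e \in \llb A\rrb$ on closed untyped expressions,
where the element $m$ of a monoid stands for the resources held by $e$.  Their
fundamental theorem states that every closed term of type $A$ satisfies the
predicate at the unit $\epsilon$.  Each free theorem then comes from a suitable
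choice of a monoid and of relations for the type variables.  This leaves open
how much of the type system the predicate captures.  It never looks at the
variables of a program, and it accepts programs that copy and discard their
arguments.  If it accepted a behavior that no well-typed program has, then some
true statement about the inhabitants of a type would be out of reach of the
method.

In this paper we prove that this does not happen on a large class of types,
which we call \emph{goal types}.  Every closed expression in the predicate at a
goal type is extensionally equal to a term of that type
(\autoref{thm:converse}).  Goal types include every type
$\forall \vec\alpha.\, B$ with $B$ built from type variables, products, and
ordered, linear, and unrestricted functions.  At these types the two terms are
even $\beta\eta$-convertible with surjective pairing.  Goal types also permit
nested quantifiers, units, sums, and recursive data in restricted positions.
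The proof runs the expression on generic arguments, over a monoid presented by a
rewriting system, and turns each rewriting step into a pattern match.

We then ask whether the theorem can be improved in its choice of monoid or in
its range of types.  The applications in~\cite{AMP25} all use free monoids.  We
prove that $\{a,b\}^*$ is enough for purely ordered goal types, that
$(\mathbb{N},+)$ is enough for purely linear ones, and that $(\mathbb{Z},+)$ is
enough for linear and unrestricted functions together (\autoref{thm:free}).
When ordered products meet unrestricted functions, no free, finite, or
commutative monoid is enough.  As for the range, the converse at all types is
false, already in the minimal fragment of~\cite{AMP25}.  Hypotheses that are
polymorphic, that return a unit, or that return a sum each give a counterexample
(\autoref{thm:limits}).  For recursive arguments we prove the converse at all
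finite approximations, which covers the types of append, reverse, traversals,
and fold.

We work throughout in a calculus that has all three modes and general inductive
and coinductive types.  The latter extension was conjectured to be possible
in~\cite{AMP25}.  We confirm this in \autoref{thm:ftlr}, whose proof uses
standard techniques.

\section{A Calculus with Three Modes}
\label{sec:calc}

We make two changes to the Curry-style language of~\cite{AMP25}.  We add the
linear function type of Polakow and Pfenning~\cite{Polakow99} next to the
ordered and unrestricted ones.  We also replace named type definitions by fixed
points, with recursion rules in the style of Mendler~\cite{Mendler91}.
\[
  \begin{array}{llcl}
    \mbox{Arrows} & {\Rightarrow} & ::= & {\rarrow} \mid {\lunder} \mid {\lolli} \mid {\to}
      \qquad\qquad \mbox{Products} \quad {\ast} \;::=\; {\fuse} \mid {\twist} \\
    \mbox{Types} & A, B & ::= & \alpha \mid A \Rightarrow B \mid A \ast B \mid \one
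      \mid {\oplus}\{\ell : A_\ell\}_{\ell \in L} \mid \forall \alpha.\, A
      \mid \mu\alpha.\, A \mid \nu\alpha.\, A \\
    \mbox{Expressions} & e & ::= & x \mid \lambda x.\, e \mid e_1\, e_2
      \mid (e_1,e_2) \mid \match e\; ((x,y) \Rightarrow e') \\
    & & \mid & (\,) \mid \match e\; ((\,) \Rightarrow e')
      \mid \ell(e) \mid \match e\; \{\ell(x_\ell) \Rightarrow e_\ell\}_{\ell \in L} \\
    \mbox{Values} & v & ::= & \lambda x.\, e \mid (v_1,v_2) \mid (\,) \mid \ell(v)
  \end{array}
\]
Labels come from a countably infinite set, and each $L$ is finite and nonempty.
A position in a type is \emph{positive} if it is to the left of an even number
of arrows, and \emph{negative} otherwise.  In $\mu\alpha.\,A$ and
$\nu\alpha.\,A$ the variable $\alpha$ occurs only positively.

Evaluation $e \evalsto v$ is the call-by-value big-step semantics
of~\cite{AMP25}.  It is deterministic, and values evaluate to themselves.  Since
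expressions are untyped, recursion is definable.  We abbreviate
$\mb{fix}\, f\, x.\, e = \lambda y.\, W\, W\, y$ with
$W = \lambda g.\, \lambda x.\, [(\lambda y.\, g\, g\, y)/f]e$.  If this value
$r$ is closed, then $r\, v \evalsto u$ iff $[r/f, v/x]e \evalsto u$.

In the judgment $\Gamma \semi \Omega \vdash e : A$, the hypotheses in $\Gamma$
are unrestricted.  The sequence $\Omega$ consists of \emph{ordered} and
\emph{linear} hypotheses, and we identify sequences that differ only in where
the linear ones stand.  We call this the \emph{ordered discipline}.  In the
\emph{linear discipline}, all hypotheses in $\Omega$ may be exchanged and all
monoids below are commutative.  There the first three arrows coincide, and we
write them as $\rarrow$.  Our results hold for both disciplines unless we say
otherwise.

The following notation applies to contexts and to monoid elements alike, and
always refers to the connective at hand.
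\begin{itemize}
\item $X \ap Y$ is $Y X$ for $\lunder$, and $X Y$ for the other arrows.
\item $X \ast Y$ is $X Y$ for $\fuse$, and $Y X$ for $\twist$.
\item Every context is \emph{admissible} for $\rarrow$ and $\lunder$.  A context
  is admissible for $\lolli$ if all its hypotheses are linear, and for $\to$ if
  it is empty.
\end{itemize}
The rules are in \autoref{fig:rules}.  Weakening of $\Gamma$ is admissible as
usual.

\begin{figure}[ht]
\begin{rules}
  \infer{\Gamma \semi x : A \vdash x : A}{}
  \hspace{2em}
  \infer{\Gamma, x : A \semi \cdot \vdash x : A}{}
  \hspace{2em}
  \infer{\Gamma \semi \cdot \vdash (\,) : \one}{}
  \\[1em]
  \infer[{\Rightarrow}I]{\Gamma \semi \Omega \vdash \lambda x.\, e : A \Rightarrow B}
  {\Gamma \semi \Omega \ap (x : A) \vdash e : B & ({\Rightarrow} \neq {\to})}
  \hspace{2em}
  \infer[{\to}I]{\Gamma \semi \Omega \vdash \lambda x.\, e : A \to B}
  {\Gamma, x : A \semi \Omega \vdash e : B}
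  \\[1em]
  \infer[{\Rightarrow}E]{\Gamma \semi \Omega_1 \ap \Omega_2 \vdash e_1\, e_2 : B}
  {\Gamma \semi \Omega_1 \vdash e_1 : A \Rightarrow B
   & \Gamma \semi \Omega_2 \vdash e_2 : A & (\Omega_2\ \mbox{admissible})}
  \\[1em]
  \infer{\Gamma \semi \Omega_1 \ast \Omega_2 \vdash (e_1,e_2) : A_1 \ast A_2}
  {\Gamma \semi \Omega_1 \vdash e_1 : A_1 & \Gamma \semi \Omega_2 \vdash e_2 : A_2}
  \hspace{2em}
  \infer{\Gamma \semi \Omega \vdash \ell(e) : {\oplus}\{\ell : A_\ell\}_{\ell \in L}}
  {\Gamma \semi \Omega \vdash e : A_\ell & (\ell \in L)}
  \\[1em]
  \infer[{\ast}E]{\Gamma \semi \Omega_L\, \Omega\, \Omega_R \vdash \match e\; ((x,y) \Rightarrow e') : B}
  {\Gamma \semi \Omega \vdash e : A_1 \ast A_2
   & \Gamma \semi \Omega_L\, ((x : A_1) \ast (y : A_2))\, \Omega_R \vdash e' : B}
  \\[1em]
  \infer[{\one}E]{\Gamma \semi \Omega_L\, \Omega\, \Omega_R \vdash \match e\; ((\,) \Rightarrow e') : B}
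  {\Gamma \semi \Omega \vdash e : \one & \Gamma \semi \Omega_L\, \Omega_R \vdash e' : B}
  \\[1em]
  \infer[{\oplus}E]{\Gamma \semi \Omega_L\, \Omega\, \Omega_R \vdash \match e\; \{\ell(x_\ell) \Rightarrow e_\ell\}_{\ell \in L} : B}
  {\Gamma \semi \Omega \vdash e : {\oplus}\{\ell : A_\ell\}_{\ell \in L}
   & \Gamma \semi \Omega_L\, (x_\ell : A_\ell)\, \Omega_R \vdash e_\ell : B \quad (\forall \ell \in L)}
  \\[1em]
  \infer[{\forall}I]{\Gamma \semi \Omega \vdash e : \forall\alpha.\, A}{\Gamma \semi \Omega \vdash e : A}
  \hspace{1em}
  \infer[{\forall}E]{\Gamma \semi \Omega \vdash e : A(B)}{\Gamma \semi \Omega \vdash e : \forall\alpha.\, A(\alpha)}
  \hspace{1em}
  \infer=[\ms{fold}]{\Gamma \semi \Omega \vdash e : \xi\alpha.\, A}{\Gamma \semi \Omega \vdash e : A(\xi\alpha.\, A)}
  \\[1em]
  \infer[\ms{rec}]{\Gamma \semi \cdot \vdash \mb{fix}\, f\, x.\, e : (\mu\alpha.\, A) \rarrow B}
  {\Gamma, f : \alpha \rarrow B \semi x : A \vdash e : B}
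  \hspace{1.5em}
  \infer[\ms{corec}]{\Gamma \semi \cdot \vdash \mb{fix}\, f\, x.\, \lambda y.\, e : B \rarrow \nu\alpha.\, A}
  {\Gamma, f : B \rarrow \alpha \semi x : B \vdash \lambda y.\, e : A}
\end{rules}
\caption{Typing.  The hypothesis added by ${\lolli}I$ is linear, and all others
  added to $\Omega$ are ordered.  The rule $\ms{fold}$ applies in both
  directions, for $\xi \in \{\mu,\nu\}$.  In ${\forall}I$, $\ms{rec}$, and
  $\ms{corec}$, the variable $\alpha$ is not free in the conclusion.}
\label{fig:rules}
\end{figure}

\section{The Logical Predicate and Its Fundamental Theorem}
\label{sec:lr}

Fix a monoid $M$ with unit $\epsilon$.  Every element is \emph{admissible} for
$\rarrow$ and $\lunder$.  The central elements are admissible for $\lolli$, and
only $\epsilon$ is admissible for $\to$.  A \emph{candidate} is any set of pairs
$(m,v)$ of an element of $M$ and a closed value.  Given a map $S$ from type
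variables to candidates, we define a candidate $[A]_S$ for each type.  We write
$m \Vdash v \in [A]$ for $(m,v) \in [A]_S$ when $S$ is understood.
\[
  \begin{array}{lcl}
    m \Vdash e \in \llb A\rrb & \Longleftrightarrow & e \evalsto v \mbox{ and } m \Vdash v \in [A] \\[0.5em]
    m \Vdash v \in [\alpha] & \Longleftrightarrow & (m,v) \in S(\alpha) \\
    m \Vdash v \in [A \Rightarrow B] & \Longleftrightarrow &
      m \ap k \Vdash v\, u \in \llb B\rrb \mbox{ whenever } k \Vdash u \in [A],\ k \mbox{ admissible} \\
    m \Vdash v \in [A_1 \ast A_2] & \Longleftrightarrow &
      v = (v_1,v_2) \mbox{ and } m = m_1 \ast m_2 \mbox{ for some } m_i \Vdash v_i \in [A_i] \\
    m \Vdash v \in [\one] & \Longleftrightarrow & v = (\,) \mbox{ and } m = \epsilon \\
    m \Vdash v \in [{\oplus}\{\ell : A_\ell\}_{\ell \in L}] & \Longleftrightarrow &
      v = \ell(u) \mbox{ with } \ell \in L \mbox{ and } m \Vdash u \in [A_\ell]
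  \end{array}
\]
The candidates $[\forall\alpha.\,A]_S$, $[\mu\alpha.\,A]_S$, and
$[\nu\alpha.\,A]_S$ are the intersection of all values, the least fixed point,
and the greatest fixed point of the map $R \mapsto [A]_{S,\alpha \mapsto R}$.
The fixed points exist because every clause is monotone in positive positions
and antitone in negative ones.  Apart from $\lolli$, $\mu$, and $\nu$, this is
the predicate of~\cite{AMP25}.  Induction on $A$ gives \emph{compositionality}:
$[A(B)]_S = [A(\alpha)]_{S, \alpha \mapsto [B]_S}$.

\begin{theorem}[Fundamental Theorem]
  \label{thm:ftlr}
  Let $\Gamma \semi \Omega \vdash e : A$.  Let $\eta$ be a substitution with
  $k_x \Vdash \eta(x) \in [A_x]$ for each hypothesis $x : A_x$, where $k_x$ is
  central if $x$ is linear and $k_x = \epsilon$ if $x$ is unrestricted.  Then
  $m \Vdash \eta(e) \in \llb A\rrb$, where $m$ is the product of the $k_x$ in
  the order of $\Omega$.
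\end{theorem}
\begin{proof}
  Moving a linear hypothesis does not change $m$.  We use induction on the
  typing derivation, for all $S$.  The cases of variables and of introductions
  for $\ast$, $\one$, and $\oplus$ are immediate.
  \begin{description}
  \item[Case: functions.]  For an introduction, let $k \Vdash u \in [A]$ with $k$
    admissible.  Admissibility is what allows us to extend $\eta$ by
    $x \mapsto u$ with $k_x = k$.  The new product is $m \ap k$, and the
    induction hypothesis applies.  For an elimination, the product over an
    admissible context is admissible, so the clause for $\Rightarrow$ applies.
  \item[Case: ${\ast}E$, ${\one}E$, ${\oplus}E$.]  The subject evaluates to a
    value in the predicate at the product $k$ over $\Omega$.  We bind its
    components to the new variables.  Their resources multiply to $k$, so the
    product over the context of the branch is again $m$.
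  \item[Case: ${\forall}I$, ${\forall}E$, $\ms{fold}$.]  For ${\forall}I$ the
    induction hypothesis applies to each candidate for $\alpha$, and by
    determinism it always gives the same value.  The other two follow from
    compositionality.
  \item[Case: $\ms{rec}$.]  Let $r$ be the closed instance of the conclusion, and
    put $R = \{(k,u) \mid k \Vdash r\,u \in \llb B\rrb\}$.  Under
    $\alpha \mapsto R$ we have $\epsilon \Vdash r \in [\alpha \rarrow B]$.  The
    induction hypothesis with $f \mapsto r$ gives
    $[A]_{S,\alpha \mapsto R} \subseteq R$.  Hence
    $[\mu\alpha.\,A]_S \subseteq R$, as required.
  \item[Case: $\ms{corec}$.]  Put
    $R = \{(k,u') \mid r\,u \evalsto u' \mbox{ for some } k \Vdash u \in [B]\}$.
    The body is an abstraction, so $r\,u$ always has a value.  Thus
    $\epsilon \Vdash r \in [B \rarrow \alpha]$ under $\alpha \mapsto R$.  The
    induction hypothesis gives $R \subseteq [A]_{S,\alpha \mapsto R}$.  Hence
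    $R \subseteq [\nu\alpha.\,A]_S$, as required.\qedhere
  \end{description}
\end{proof}

\section{Goal Types and Extensional Equality}
\label{sec:goal}

Write $\pi_i\, e$ for $\match e\; ((x_1,x_2) \Rightarrow x_i)$.  The expression
$\lambda f.\, \lambda x.\, (\pi_1 (f\,x), \lambda y.\, (\pi_2 (f\, x), y))$ is in
the predicate, over every monoid, at
\[
  \forall \alpha\,\beta\,\gamma\,\delta.\,
  (\alpha \rarrow \beta \fuse \gamma) \rarrow \alpha \rarrow \beta \fuse (\delta \rarrow \gamma \fuse \delta).
\]
It does not have this type, since it uses $f$ and $x$ twice.  However, it behaves
like
$\lambda f.\, \lambda x.\, \match f\,x\; ((b,c) \Rightarrow (b, \lambda y.\, (c,y)))$,
which does.  So a converse can only hold up to an equality of programs.

Let $\equiv$ be the least congruence on open expressions containing
\[
  \begin{array}{c}
    (\lambda x.\, e)\, e' \equiv [e'/x]e \qquad
    \lambda x.\, e\, x \equiv e \ \ (x \mbox{ not free in } e) \qquad
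    \pi_i (e_1,e_2) \equiv e_i \qquad (\pi_1 e, \pi_2 e) \equiv e \\[0.3em]
    \match e\; ((x,y) \Rightarrow e') \equiv [\pi_1 e/x, \pi_2 e/y]e' \qquad
    \match (\,)\; ((\,) \Rightarrow e') \equiv e' \\[0.3em]
    \match \ell(e)\; \{\ell(x_\ell) \Rightarrow e_\ell\}_{\ell \in L} \equiv [e/x_\ell]e_\ell \quad (\ell \in L).
  \end{array}
\]
Clearly $e \evalsto v$ implies $e \equiv v$.  The theory does not identify all
expressions.  To see this, translate $(\,)$ as $\lambda x.\,x$ and its match as
application.  Translate $\ell(e)$ as the pair of a Church numeral and $e$, and
its match as a sequence of tests on that numeral.  This validates $\equiv$ in
the untyped $\lambda\beta\eta$-calculus with surjective pairing, which is
conservative over the pure $\lambda\beta\eta$-calculus and hence
consistent~\cite{Stovring06}.  By applying a suitable match we conclude that
$\ell(e) \equiv \ell'(e')$ implies $\ell = \ell'$ and $e \equiv e'$.

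\emph{Extensional equality} is the usual binary logical
relation~\cite{Reynolds83} over $\equiv$, which ignores resources.  Let $\rho$
map type variables to binary relations on expressions that are closed under
$\equiv$.  We set ${\approx^\rho_\alpha} = \rho(\alpha)$ and
\[
  \begin{array}{lcl}
    e \approx^\rho_{A \Rightarrow B} e' & \Longleftrightarrow &
      e\,d \approx^\rho_B e'\,d' \mbox{ whenever } d \approx^\rho_A d' \\
    e \approx^\rho_{A_1 \ast A_2} e' & \Longleftrightarrow &
      \pi_i e \approx^\rho_{A_i} \pi_i e' \mbox{ for } i = 1,2 \\
    e \approx^\rho_{\one} e' & \Longleftrightarrow & e \equiv (\,) \equiv e' \\
    e \approx^\rho_{{\oplus}\{\ell : A_\ell\}} e' & \Longleftrightarrow &
      e \equiv \ell(d) \mbox{ and } e' \equiv \ell(d') \mbox{ for some } \ell \mbox{ and } d \approx^\rho_{A_\ell} d'.
  \end{array}
\]
Again $\forall$, $\mu$, and $\nu$ are intersection and least and greatest fixed
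point.  For closed types we omit $\rho$.

Next we single out the types at which we prove the converse.
\[
  \begin{array}{llcl}
    \mbox{Data types} & Q & ::= & \alpha \mid \one \mid Q \ast Q \mid {\oplus}\{\ell : Q_\ell\}
      \mid \mu\alpha.\, {\oplus}\{\ell : Q_\ell\} \\
    \mbox{Hypothesis types} & H & ::= & \alpha \mid C \Rightarrow H \mid H \ast H \\
    \mbox{Pattern types} & P & ::= & H \mid \one \mid P \ast P \mid {\oplus}\{\ell : P_\ell\} \\
    \mbox{Goal types} & C & ::= & Q \mid C \ast C \mid {\oplus}\{\ell : C_\ell\} \mid \forall\alpha.\, C \\
    & & \mid & P \rarrow C \mid P \lunder C \mid H \lolli C \mid H \to C
  \end{array}
\]
A type built from variables, arrows, and products is both a hypothesis type and
a goal type, however deeply its arrows are nested.

\begin{lemma}[Meaning of Extensional Equality]
  \label{lm:meaning}
  Let $A$, $e$, and $t$ be closed, with $e \approx_A t$.
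  \begin{enumerate}
  \item Suppose that $e$ and $t$ are in $\llb A\rrb$ at $\epsilon$ over some
    monoid, and that $\vdash K : A \rarrow Q$ for a closed data type $Q$.  Then
    $K\,e$ and $K\,t$ evaluate to the same value.
  \item If $A = \forall\vec\alpha.\, B$ with $B$ built from variables, arrows,
    and products, then $e \equiv t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Well-typed terms send related substitutions to related results.  The proof
  is that of \autoref{thm:ftlr}, with resources erased and $\equiv$ in place of
  evaluation.  Thus $K\,e \approx_Q K\,t$.  By \autoref{thm:ftlr} both sides
  evaluate to values in $[Q]$.  Related values in $[Q]$ are identical, by
  induction on the value, since labels are disjoint and injective.

  (2) Let $\rho$ send every variable to $\equiv$.  Then $\approx^\rho_B$ is
  $\equiv$, by induction on $B$.  At arrows we apply both sides to a fresh
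  variable and use $\eta$.  At products we use surjective pairing.
\end{proof}

\begin{theorem}[Converse of the Fundamental Theorem]
  \label{thm:converse}
  For each discipline there is a countable monoid $G$ with the following
  property.  If $A$ is a closed goal type, $e$ is a closed expression, and
  $\epsilon \Vdash e \in \llb A\rrb$ over $G$, then there is a term
  $\vdash t : A$ with $e \approx_A t$.
\end{theorem}

Together with \autoref{thm:ftlr}, this says that the predicate and the type have
the same members up to extensional equality.  In particular, every extensional
property shared by the terms of a goal type follows from the predicate, and the
type is inhabited exactly when the predicate over $G$ holds of something at
$\epsilon$.  The next two sections contain the proof.

\section{Generic Values}
\label{sec:generic}

The predicate speaks only of closed values, so we cannot apply $e$ to a free
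variable.  Instead we apply it to values that record how they are used, under
labels that $e$ cannot match on.

For each hypothesis type and each mode (ordered, linear, unrestricted) fix
infinitely many variables, called \emph{probes}, which are never bound in the
expressions we evaluate.  Reserve a label $\underline{x}$ for each probe $x$,
and three labels $\ms{app}$, $\ms{fst}$, $\ms{snd}$, leaving infinitely many
labels unreserved.  All our definitions are invariant under renaming of labels.
So we may assume that the given $e$ contains no reserved labels, and we consider
only types without them.  \emph{Codes} are the closed values
\[
  n \;::=\; \underline{x}(\,) \mid \ms{app}(n,v) \mid \ms{fst}(n) \mid \ms{snd}(n).
\]
A code has at most one type.  The code $\underline{x}(\,)$ has the type of $x$.
If $n$ has type $C \Rightarrow H$, then $\ms{app}(n,v)$ has type $H$.  If $n$ has
type $H_1 \ast H_2$, then $\ms{fst}(n)$ and $\ms{snd}(n)$ have types $H_1$ and
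$H_2$.  We turn a code into a value of the right shape by
\[
  \begin{array}{c}
  \ms{up}_\alpha(d) = d \qquad\qquad
  \ms{up}_{C \Rightarrow H}(d) = \lambda z.\, \ms{up}_H(\ms{app}(d,z)) \\[0.3em]
  \ms{up}_{H_1 \ast H_2}(d) = (\ms{up}_{H_1}(\ms{fst}(d)), \ms{up}_{H_2}(\ms{snd}(d))).
  \end{array}
\]

We say that $x$ \emph{occurs in} an expression if the label $\underline{x}$
does.  An expression is \emph{clean} if none of its matches has a branch for a
reserved label.  The \emph{readback} $\rb{e}$ is defined homomorphically, except
that
\[
  \rb{\underline{x}(e)} = x \qquad
  \rb{\ms{app}(e)} = (\pi_1\rb{e})\,(\pi_2\rb{e}) \qquad
  \rb{\ms{fst}(e)} = \pi_1\rb{e} \qquad
  \rb{\ms{snd}(e)} = \pi_2\rb{e}.
\]

\begin{lemma}[Readback]
  \label{lm:readback}
  We have $\rb{\ms{up}_H(d)} \equiv \rb{d}$.  If $e$ is closed and clean and
  $e \evalsto v$, then $v$ is clean, every label of $v$ appears in $e$, and
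  $\rb{e} \equiv \rb{v}$.
\end{lemma}
\begin{proof}
  The first claim is by induction on $H$, using $\eta$ and surjective pairing.
  The second is by induction on the evaluation.  Readback commutes with
  substitution, and a clean match only selects on labels that readback leaves in
  place.
\end{proof}

A \emph{pattern} of a hypothesis type is a probe of that type.  The patterns of
any other pattern type are $(\,)$, $(p_1,p_2)$, or $\ell(p)$, according to its
outer connective.  The probes in a pattern are distinct.  Ignoring the choice of
probes, each $P$ has finitely many patterns and at least one; we call these its
\emph{shapes}.  The closed value $\hat{p}$ results from replacing each probe
$x : H$ in $p$ by $\ms{up}_H(\underline{x}(\,))$.  Thus
$\rb{\hat{p}} \equiv p$.  A \emph{test} for $P \Rightarrow C$ is a pattern of
$P$, subject to two conditions: for $\lolli$ its probes are linear or
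unrestricted, and for $\to$ they are unrestricted.  Every function type has a
\emph{null test}, one with only unrestricted probes.

A \emph{valuation} $\varphi$ in a monoid $M$ consists of two kinds of choices.
\begin{itemize}
\item For each probe $x$ it gives $\varphi(x) \in M$, which is central if $x$ is
  linear and $\epsilon$ if $x$ is unrestricted.
\item For each code $n$ of a type $H_1 \ast H_2$ and each $m \in M$ it gives a
  pair $\varphi(n,m) = (m_1,m_2)$ with $m_1 \ast m_2 = m$.
\end{itemize}
We extend $\varphi$ to patterns by $\varphi((\,)) = \epsilon$,
$\varphi((p_1,p_2)) = \varphi(p_1) \ast \varphi(p_2)$, and
$\varphi(\ell(p)) = \varphi(p)$.  If $p$ is a test, then $\varphi(p)$ is
admissible.  \autoref{fig:generic} defines two judgments inductively.
Derivations may branch infinitely, but they are well founded.

\begin{figure}[ht]
\begin{rules}
  \infer{\varphi(x) \vdash \underline{x}(\,) \downarrow H}{(x : H \mbox{ a probe})}
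  \hspace{2em}
  \infer{m \ap k \vdash \ms{app}(n,v) \downarrow H}
  {m \vdash n \downarrow C \Rightarrow H & k \vdash v \uparrow C & (k \mbox{ admissible})}
  \\[1em]
  \infer{m_1 \vdash \ms{fst}(n) \downarrow H_1 \qquad m_2 \vdash \ms{snd}(n) \downarrow H_2}
  {m \vdash n \downarrow H_1 \ast H_2 & \varphi(n,m) = (m_1,m_2)}
  \hspace{2em}
  \infer{m \vdash n \uparrow \alpha}{m \vdash n \downarrow \alpha}
  \hspace{2em}
  \infer{\epsilon \vdash (\,) \uparrow \one}{}
  \\[1em]
  \infer{m_1 \ast m_2 \vdash (v_1,v_2) \uparrow C_1 \ast C_2}
  {m_1 \vdash v_1 \uparrow C_1 & m_2 \vdash v_2 \uparrow C_2}
  \hspace{2em}
  \infer{m \vdash \ell(v) \uparrow {\oplus}\{\ell : C_\ell\}}{m \vdash v \uparrow C_\ell}
  \hspace{2em}
  \infer{m \vdash v \uparrow \mu\alpha.\, Q}{m \vdash v \uparrow Q(\mu\alpha.\, Q)}
  \\[1em]
  \infer{m \vdash v \uparrow \forall\alpha.\, C(\alpha)}
  {m \vdash v \uparrow C(\beta) \mbox{ for all variables } \beta}
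  \hspace{1.5em}
  \infer{m \vdash v \uparrow P \Rightarrow C}
  {v\, \hat{p} \evalsto u_p \mbox{ and } m \ap \varphi(p) \vdash u_p \uparrow C \mbox{ for all tests } p}
\end{rules}
\caption{Generic runs under a valuation $\varphi$.  We write $\vdash_\varphi$
  when $\varphi$ needs to be named.}
\label{fig:generic}
\end{figure}

\begin{lemma}[Reflection and Reification]
  \label{lm:reify}
  Let $S(\alpha) = \{(m,n) \mid m \vdash n \downarrow \alpha\}$ for every
  $\alpha$.
  \begin{enumerate}
  \item If $m \vdash n \downarrow H$, then $m \Vdash \ms{up}_H(n) \in [H]$.
  \item If $p$ is a pattern of $P$, then $\varphi(p) \Vdash \hat{p} \in [P]$.
  \item If $m \Vdash v \in [C]$, then $m \vdash v \uparrow C$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For data types, (3) holds by induction on $v$.  The rules mirror the clauses
  of the predicate, and unfolding a $\mu$ exposes a sum, after which the value
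  gets smaller.  We prove the remaining claims together by induction on the size
  of the type.

  (1) At $\alpha$ this is the definition of $S$.  At $H_1 \ast H_2$ we use the
  splitting $\varphi(n,m)$.  At $C \Rightarrow H$, let $k \Vdash v \in [C]$ with
  $k$ admissible.  By (3), $k \vdash v \uparrow C$, so
  $m \ap k \vdash \ms{app}(n,v) \downarrow H$.  The application
  $\ms{up}_{C \Rightarrow H}(n)\, v$ evaluates to $\ms{up}_H(\ms{app}(n,v))$,
  and (1) at $H$ applies.

  (2) For a probe this is an instance of (1).  The other cases follow from the
  clauses for $\one$, $\ast$, and $\oplus$.

  (3) Products and sums are immediate.  At $\forall\alpha.\,C(\alpha)$ we take
  the candidate $S(\beta)$ and use compositionality.  At $P \Rightarrow C$ we
  apply $v$ to $\hat{p}$, which is allowed by (2), and use (3) at $C$.
\end{proof}

\section{Extracting a Typed Term}
\label{sec:extract}

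We now build a monoid in which a resource splits only as a product elimination
would split it.  \emph{Letters} and \emph{words} are defined together.  Every
ordered or linear probe is a letter.  If $n$ is a code of type $H_1 \ast H_2$
and $w$ is a word, then there are two \emph{component letters}
$\langle n,w\rangle_1$ and $\langle n,w\rangle_2$.  They are ordered, and have
types $H_1$ and $H_2$.  A word is a finite sequence of letters, up to the
exchanges that the discipline allows for hypotheses.  Words are rewritten by the
rules
\[
  \langle n,w\rangle_1 \ast \langle n,w\rangle_2 \;\longrightarrow\; w .
\]

Give probes weight $1$, and give $\langle n,w\rangle_i$ weight one more than the
total weight of $w$.  Each step lowers the total weight, so rewriting
terminates.  Each component letter appears in just one left-hand side, in just
one position.  Hence two steps from the same word either have the same result or
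act on disjoint letters and commute.  So rewriting is confluent.

Let $G$ be the monoid of words modulo these rules, and let $\nf{m}$ be the
unique normal word for $m \in G$.  The \emph{generic valuation} sends each
ordered or linear probe to itself, and has
$\varphi(n,m) = (\langle n,\nf{m}\rangle_1, \langle n,\nf{m}\rangle_2)$.  We
need two facts.
\begin{description}
\item[(G1)] Adding probes at either end of a normal word leaves it normal, since
  probes appear in no left-hand side.
\item[(G2)] If $k \in G$ is admissible for an arrow, then so is $\nf{k}$, read as
  a context.  This needs an argument only for $\lolli$.  Take an ordered probe
  $x$ that is not in $\nf{k}$.  If $k$ is central, then $\nf{k}\,x = x\,\nf{k}$
  as words, by (G1).  So $\nf{k}$ has no ordered letters.
\end{description}

We read a word as a context with a separate variable for each occurrence of a
letter.  For a value $u$, let $\Gamma_u$ consist of the unrestricted probes that
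occur in $u$.  Put $\rb{x} = x$ and
$\rb{\langle n,w\rangle_i} = \pi_i\rb{n}$.  A probe \emph{mentions} itself.  The
letter $\langle n,w\rangle_i$ mentions the probes that occur in $n$ and those
mentioned by the letters of $w$.

Let $\gamma$ be a substitution of expressions for probes, and $\delta$ one for
the variables of $\Gamma_u \semi w$.  The triple $(\rho,\gamma,\delta)$
\emph{fits} this context if $\gamma(\rb{a}) \approx^\rho_H \delta(z)$ for every
hypothesis $z : H$, where $a$ is the letter or probe for which $z$ stands.

\begin{definition}
  A word $w$ \emph{defines} a closed value $u$ at type $B$ if
  \begin{description}
  \item[(D1)] every letter of $w$ is good and mentions only probes that occur in
    $u$, and
  \item[(D2)] there is a term $\Gamma_u \semi w \vdash t : B$ such that
    $\gamma(\rb{u}) \approx^\rho_B \delta(t)$ for all fitting
    $(\rho,\gamma,\delta)$.
  \end{description}
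  Probes are \emph{good}, and $\langle n,w\rangle_i$ is good if $w$ defines $n$
  at its type.  This is a recursion on weight.
\end{definition}

\begin{lemma}[Rewriting as Matching]
  \label{lm:rewrite}
  If $w$ defines $u$ at $B$ and $w \longrightarrow w'$, then $w'$ defines $u$ at
  $B$.
\end{lemma}
\begin{proof}
  Write $w = w_L\,(a_1 \ast a_2)\,w_R$ and $w' = w_L\,w_0\,w_R$, with
  $a_i = \langle n,w_0\rangle_i$.  Since $a_1$ is good, $w_0$ defines $n$, by a
  term $s$.  The probes of $n$ occur in $u$.  This gives (D1) for $w'$, and also
  $\Gamma_n \subseteq \Gamma_u$.

  Let $t$ be the term for $w$, with variables $z_i$ for the two displayed
  letters.  By ${\ast}E$, the term $t' = \match s\; ((z_1,z_2) \Rightarrow t)$
  has type $B$ in $\Gamma_u \semi w'$.  Suppose that $(\rho,\gamma,\delta)$ fits
  this context.  Then $\gamma(\rb{n}) \approx^\rho \delta(s)$, and so
  $\gamma(\rb{a_i}) \approx^\rho \pi_i\delta(s)$.  Extending $\delta$ by
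  $z_i \mapsto \pi_i\delta(s)$ gives $\delta'$ such that $(\rho,\gamma,\delta')$
  fits $\Gamma_u \semi w$.  Hence
  $\gamma(\rb{u}) \approx^\rho_B \delta'(t) \equiv \delta(t')$.
\end{proof}

For a pattern $p$, let $|p|$ be the word of its ordered and linear probes, formed
in the same way as $\varphi(p)$.

\begin{lemma}[Patterns]
  \label{lm:patterns}
  Choose one pattern $p$ with ordered probes for each shape of $P$.
  \begin{enumerate}
  \item If $\Gamma \semi \Omega_L\,|p|\,\Omega_R \vdash t_p : C$ for each $p$,
    then there is a term
    $\Gamma \semi \Omega_L\,(z : P)\,\Omega_R \vdash t' : C$ with
    $[p/z]t' \equiv t_p$ for each $p$.
  \item If $d \approx^\rho_P d'$, then there are a chosen $p$ and substitutions
    $\sigma,\sigma'$ for its probes such that $d \equiv \sigma(p)$,
    $d' \equiv \sigma'(p)$, and $\sigma(x) \approx^\rho_H \sigma'(x)$ for each
    probe $x : H$ of $p$.
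  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction on $P$, renaming probes as needed.  In (1), units and sums use
  ${\one}E$ and ${\oplus}E$.  For $P_1 \ast P_2$, apply the induction hypothesis
  for $P_2$ once for each shape of $P_1$, then the one for $P_1$, and then
  ${\ast}E$.  In (2), products use surjective pairing, and the other cases are
  the definition of $\approx$.
\end{proof}

\begin{lemma}[Extraction]
  \label{lm:extract}
  Let $u$ be clean.  If $m \vdash u \downarrow B$ or $m \vdash u \uparrow B$
  under the generic valuation, then $\nf{m}$ defines $u$ at $B$.
\end{lemma}
\begin{proof}
  By induction on the derivation.  The values in the premises are clean, by
  \autoref{lm:readback}.
  \begin{description}
  \item[Case: a probe $x$.]  Take $t = x$.  It is declared in $\nf{m} = x$, or in
    $\Gamma_u$ if it is unrestricted.

  \item[Case: $\ms{app}(n,v)$, with resource $m \ap k$.]  Let $t_1$ and $t_2$ be
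    the terms for the premises.  By (G2) the rule ${\Rightarrow}E$ applies.
    Since $\rb{\ms{app}(n,v)} \equiv \rb{n}\,\rb{v}$, the word
    $\nf{m} \ap \nf{k}$ defines $\ms{app}(n,v)$ by $t_1\,t_2$.  By
    \autoref{lm:rewrite}, so does its normal form.

  \item[Case: $\ms{fst}(n)$ or $\ms{snd}(n)$, where $n$ has resource $m$.]  By
    the induction hypothesis $\nf{m}$ defines $n$.  So the letter
    $a = \langle n,\nf{m}\rangle_i$ is good, and it mentions only probes of $n$.
    The word $a$ is normal and $\rb{a} = \rb{u}$.  Take $t$ to be its variable.

  \item[Case: a pair.]  The word $\nf{m_1} \ast \nf{m_2}$ defines $(v_1,v_2)$ by
    the pair of the two terms.  Now use \autoref{lm:rewrite}.

  \item[Case: $\alpha$, $\one$, $\oplus$, or $\mu$.]  With $t$ the term for the
    premise, take $t$, $(\,)$, $\ell(t)$, and $t$, respectively.

  \item[Case: $\forall\alpha.\,C(\alpha)$.]  Use the premise for a variable
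    $\beta$ that is free neither in this type nor in $\Gamma_u \semi \nf{m}$, and
    apply ${\forall}I$.  A fitting triple still fits after any change to
    $\rho(\beta)$, which gives (D2).

  \item[Case: $P \Rightarrow C$.]  For each shape of $P$ choose a test $p$ whose
    probes do not occur in $u$ and are not mentioned in $\nf{m}$.  We take these
    probes linear for $\lolli$, unrestricted for $\to$, and ordered otherwise.
    Let $u\,\hat{p} \evalsto u_p$.  By (G1), the normal word for
    $m \ap \varphi(p)$ is $\nf{m} \ap |p|$.  By the induction hypothesis it
    defines $u_p$ at $C$, by a term $t_p$.

    For (D1), take any one of these tests.  The letters of $\nf{m}$ are good, and
    the probes they mention occur in $u_p$.  By \autoref{lm:readback} those
    probes occur in $u$ or belong to $p$, and our choice of $p$ excludes the
    latter.

    For (D2), the same lemma shows that $\Gamma_{u_p}$ is contained in $\Gamma_u$
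    together with the unrestricted probe of $p$, if there is one.  For $\lolli$
    and $\to$ the test is a single probe $x$, and we put $t = \lambda x.\,t_p$.
    Otherwise we put $t = \lambda z.\,t'$, with $t'$ from
    \autoref{lm:patterns}.  Either way,
    $\Gamma_u \semi \nf{m} \vdash t : P \Rightarrow C$ and $t\,p \equiv t_p$ for
    each chosen $p$.

    Let $(\rho,\gamma,\delta)$ fit $\Gamma_u \semi \nf{m}$, and let
    $d \approx^\rho_P d'$.  Take $p$, $\sigma$, $\sigma'$ as in
    \autoref{lm:patterns}(2), which is trivial for a single probe.  Update
    $\gamma$ by $\sigma$ to $\gamma'$, and $\delta$ by $\sigma'$ to $\delta'$.
    As the probes of $p$ are fresh, this changes neither $\gamma(\rb{u})$ nor
    $\gamma(\rb{a})$ for any old hypothesis $a$.  So $(\rho,\gamma',\delta')$
    fits the context of $t_p$, and
    \[
      \gamma(\rb{u})\,d \;\equiv\; \gamma'(\rb{u\,\hat{p}}) \;\equiv\; \gamma'(\rb{u_p})
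      \;\approx^\rho_C\; \delta'(t_p) \;\equiv\; \delta(t)\,d' .
    \]
    Therefore $\gamma(\rb{u}) \approx^\rho_{P \Rightarrow C} \delta(t)$.\qedhere
  \end{description}
\end{proof}

\begin{proof}[Proof of \autoref{thm:converse}]
  We have $e \evalsto v$ with $\epsilon \Vdash v \in [A]$.  Since $A$ is closed,
  this holds for the map $S$ of \autoref{lm:reify}, and so
  $\epsilon \vdash v \uparrow A$.  Like $e$, the value $v$ has no reserved
  labels.  Hence it is clean, $\Gamma_v$ is empty, and $\rb{v} = v \equiv e$.  By
  \autoref{lm:extract} the empty word defines $v$ at $A$.  This gives
  $\vdash t : A$ with $e \approx_A t$.
\end{proof}

The term $t$ uses only rules for the connectives of $A$, and it never uses
$\ms{rec}$ or $\ms{corec}$.  So the theorem also holds for the smaller calculi
of~\cite{AMP25}.

\section{From the Generic Monoid to Free Monoids}
\label{sec:free}

The monoid $G$ is not one that a user of the predicate would choose.  We now
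replace it by familiar ones.  Call a goal type \emph{plain} if it contains no
$\lolli$, and either contains no $\to$ or has no subterm of the form
$H_1 \ast H_2$ in a negative position.

\begin{theorem}[Small Monoids]
  \label{thm:free}
  \autoref{thm:converse} remains true with $G$ replaced by
  \begin{enumerate}
  \item the free monoid $\{a,b\}^*$, for plain goal types in the ordered
    discipline;
  \item $(\mathbb{N},+)$, for plain goal types in the linear discipline;
  \item $(\mathbb{Z},+)$, for all goal types in the linear discipline.
  \end{enumerate}
\end{theorem}

Some restriction is needed in (1).  The function that swaps a pair is in the
predicate at
$\forall\alpha\,\beta.\,(\alpha \fuse \beta) \to (\beta \fuse \alpha)$ whenever
$m\,k = \epsilon$ implies $k\,m = \epsilon$.  This covers all free, finite, and
commutative monoids, and all groups.  But the bicyclic monoid has elements with
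$m\,k = \epsilon \neq k\,m$.  The candidates $\{(m,(\,))\}$ and $\{(k,(\,))\}$
show that the predicate over it is empty at $\epsilon$.  So this goal type has
no inhabitant.

The proof of \autoref{thm:free} has three steps.  We first show that a generic
run can be recovered from its homomorphic images.

\begin{lemma}[Transfer]
  \label{lm:transfer}
  Let $\varphi$ be a valuation in a monoid $N$.  Suppose that the homomorphisms
  $h : N \to M$ separate the elements of $N$, and that $h(\varphi(x))$ is central
  for all $h$ and all linear probes $x$.  If $A$ is a closed goal type and
  $\epsilon \Vdash v \in [A]$ over $M$, then
  $\epsilon \vdash_\varphi v \uparrow A$.
\end{lemma}
\begin{proof}
  In either judgment of \autoref{fig:generic}, the value and the type determine
  the rule and the values and types in its premises.  They also determine the
  resource.  This follows by induction on derivations, using a null test at
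  function types.

  For each $h$ we define a valuation $\varphi_h$ in $M$.  Put
  $\varphi_h(x) = h(\varphi(x))$.  If
  $m \vdash_\varphi n \downarrow H_1 \ast H_2$ and $\varphi(n,m) = (m_1,m_2)$,
  put $\varphi_h(n,h(m)) = (h(m_1),h(m_2))$.  This is unambiguous because $n$
  determines $m$.  In all other cases put $\varphi_h(n,k) = (k,\epsilon)$.

  We claim the following, and likewise for $\downarrow$: if
  $k_h \vdash_{\varphi_h} u \uparrow B$ for every $h$, then there is an $m$ with
  $m \vdash_\varphi u \uparrow B$ and $h(m) = k_h$ for every $h$.  We use
  induction on the derivation for the constant homomorphism, and invert the last
  rule for all the others.
  \begin{description}
  \item[Case: a probe, $\alpha$, $\one$, a pair, $\oplus$, or $\mu$.]  Apply the
    same rule to the results of the induction hypothesis.
  \item[Case: $\ms{app}$.]  The same, once we know that the resource $m'$ found
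    for the argument is admissible.  Each $h(m')$ is admissible.  If all $h(m')$
    equal $\epsilon$, then $m' = \epsilon$ by separation.  If all are central,
    then $h(m'g) = h(g\,m')$ for all $h$ and all $g \in N$, so $m'$ is central.
  \item[Case: $\ms{fst}$ or $\ms{snd}$.]  The induction hypothesis gives
    $m \vdash_\varphi n \downarrow H_1 \ast H_2$, where $n$ has resource $h(m)$
    under $\varphi_h$.  By definition, $\varphi_h(n,h(m))$ is the image of
    $\varphi(n,m)$.
  \item[Case: $\forall$.]  The elements found for the different $\beta$ have the
    same images, so they are equal.
  \item[Case: $P \Rightarrow C$.]  For each test $p$ we obtain
    $m_p \vdash_\varphi u_p \uparrow C$ with
    $h(m_p) = k_h \ap h(\varphi(p))$.  Let $m = m_{p_0}$ for a null test $p_0$.
    Then $h(m) = k_h$.  So $h(m_p) = h(m \ap \varphi(p))$ for all $h$ and $p$,
    which gives $m_p = m \ap \varphi(p)$.  The rule now applies.
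  \end{description}
  By \autoref{lm:reify}, the claim applies to $v$ with $k_h = \epsilon$ for all
  $h$.  The resulting $m$ is $\epsilon$ by separation.
\end{proof}

In a free monoid, $\epsilon$ has no proper splitting, so we need a variant
$G^+$ of $G$.  Its letters are the ordered probes and the component letters
$\langle n,w\rangle_i$ for \emph{nonempty} words $w$ over these letters.  Its
valuation is defined like the generic one, except that linear probes are sent to
$\epsilon$ and $\varphi(n,\epsilon) = (\epsilon,\epsilon)$.  In $G^+$ a nonempty
word never rewrites to the empty word.

\begin{lemma}[Extraction for Plain Types]
  \label{lm:plain}
  Let $A$ be a closed plain goal type, and let $v$ have no reserved labels.  If
  $\epsilon \vdash v \uparrow A$ in $G^+$, then there is a term $\vdash t : A$
  with $v \approx_A t$.
\end{lemma}
\begin{proof}
  Follow the induction of \autoref{lm:extract} from the root.  It visits only
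  values whose probes were chosen in its last case.  None of these probes is
  linear, and the types of all the codes it meets are negative subterms of $A$,
  up to renaming of type variables.  So the change of valuation could only matter
  at a projection from a code $n$ with resource $\epsilon$.  If $A$ has no
  negative subterm $H_1 \ast H_2$, no projection is visited.  If $A$ has no
  $\to$, all the probes are ordered, and the resource of $n$ is nonempty by
  induction on $n$.
\end{proof}

\begin{lemma}[Separation]
  \label{lm:separate}
  In the ordered discipline, homomorphisms to $\{a,b\}^*$ separate the elements
  of $G^+$.  In the linear discipline, homomorphisms to $\mathbb{N}$ separate the
  elements of $G^+$, and homomorphisms to $\mathbb{Z}$ separate those of $G$.
\end{lemma}
\begin{proof}
  Call a set $Y$ of letters \emph{closed} if, whenever it contains some
  $\langle n,w\rangle_i$, it contains both components and the letters of $w$.
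  Any two words lie over a finite closed set.  An assignment on $Y$ that respects
  the rules extends to all letters by recursion on weight: send a new probe to
  the unit, a new $\langle n,w\rangle_1$ to the image of $w$, and a new
  $\langle n,w\rangle_2$ to the unit.

  It therefore suffices to find, for finite closed $Y$, an assignment into
  $\Sigma^*$, $\mathbb{N}^\Sigma$, or $\mathbb{Z}^\Sigma$, with $\Sigma$ finite,
  that respects the rules and is injective on normal words.  We can then embed
  $\Sigma^*$ in $\{a,b\}^*$, or project to a coordinate.

  We use induction on the number of rules over $Y$.  If there are none, take
  $\Sigma = Y$.  Otherwise let $y\,z \longrightarrow w$ be a rule of maximal
  weight.  The set $Y' = Y \setminus \{y,z\}$ is closed, so it has such an
  assignment $h$.  We construct $h'$ on $Y$.
  \begin{description}
  \item[Case: $\Sigma^*$.]  Since $h$ is injective, it sends nonempty words to
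    nonempty words.  Write $h(w) = c\,s$ with $c \in \Sigma$.  Let $\theta$ be the
    injective homomorphism that replaces $c$ by two new symbols $c'c''$.  Put
    \[
      h' = \theta h \mbox{ on } Y', \qquad h'(y) = c', \qquad h'(z) = c''\,\theta(s).
    \]
    This respects the rules.  Only the image of $y$ ends in $c'$, and only the
    image of $z$ begins with $c''$.  Everywhere else, $c'$ and $c''$ appear in
    adjacent pairs inside the image of a single letter.  A normal word has no
    factor $y\,z$.  So in its image, the symbols $c'$ not followed by $c''$ mark
    exactly the occurrences of $y$, and the symbols $c''$ not preceded by $c'$
    mark exactly the starts of the occurrences of $z$.  The pieces between these
    occurrences are images of normal words over $Y'$, which they determine.
  \item[Case: $\mathbb{N}^\Sigma$.]  Use the same formulas, written additively.
    A normal word is $w'y^iz^j$ with $w'$ normal over $Y'$ and $ij = 0$.  In its
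    image, the coefficient of $c'$ minus that of $c''$ is $i - j$.  This
    determines $i$ and $j$, and then $w'$.
  \item[Case: $\mathbb{Z}^\Sigma$.]  Keep $h$ on $Y'$, take a new basis vector
    $c$, and put $h'(y) = c$ and $h'(z) = h(w) - c$.  The coefficient of $c$ is
    $i - j$, and we conclude as before.\qedhere
  \end{description}
\end{proof}

\begin{proof}[Proof of \autoref{thm:free}]
  Let $e \evalsto v$, where as before $e$ has no reserved labels.  By
  \autoref{lm:separate} we can apply \autoref{lm:transfer}, with $N = G^+$ in (1)
  and (2) and $N = G$ in (3).  Its condition on linear probes holds because
  they are sent to $\epsilon$ or $M$ is commutative.  We obtain
  $\epsilon \vdash v \uparrow A$ in $N$.  Now use \autoref{lm:plain} or
  \autoref{lm:extract}.
\end{proof}

\section{Beyond Goal Types}
\label{sec:limits}

One would like the converse to hold at all types.  It does not, and none of
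$\one$, $\forall$, and $\oplus$ can be added to the grammar of hypothesis types.
For the third example we encode an additive conjunction and its pairs:
\[
  \begin{array}{rcl}
    B \mathbin{\&} B' & = & \forall\delta.\, {\oplus}\{\ms{l} : B \lunder \delta,\ \ms{r} : B' \lunder \delta\} \rarrow \delta \\
    \langle b, b'\rangle & = & \lambda s.\, \match s\; \{\ms{l}(g) \Rightarrow g\,b \mid \ms{r}(g) \Rightarrow g\,b'\}.
  \end{array}
\]
If $m \Vdash b \in [B]$ and $m \Vdash b' \in [B']$, then
$m \Vdash \langle b,b'\rangle \in [B \mathbin{\&} B']$, directly from the
clauses.

\begin{theorem}[Failure of the Converse]
  \label{thm:limits}
  Write $E$ for $F \fuse \alpha$.  For each of the following types, one closed
  expression is in the predicate at $\epsilon$ over every monoid, but no closed
  term has the type in either discipline.
  \begin{enumerate}
  \item $\forall\alpha.\, F \rarrow \alpha \rarrow E \fuse E$, with
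    $F = \alpha \rarrow \one$.
  \item $\forall\alpha.\, F \rarrow \alpha \rarrow E \fuse E$, with
    $F = \forall\beta.\, \alpha \rarrow \beta \rarrow \beta$.
  \item $\forall\alpha\,\beta\,\gamma.\, F \rarrow \alpha \rarrow
    {\oplus}\{\ms{l} : \beta \mathbin{\&} E,\ \ms{r} : \gamma \mathbin{\&} E\}$,
    with $F = \alpha \rarrow {\oplus}\{\ms{l} : \beta,\ \ms{r} : \gamma\}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $m \Vdash f \in [F]$ and $k \Vdash x \in [\alpha]$, so that
  $m\,k \Vdash (f,x) \in [E]$.  In (1) we have $m\,k = \epsilon$.  The same holds
  in (2), by taking the candidate $\{(\epsilon,(\,))\}$ for $\beta$.  So
  $\lambda f.\,\lambda x.\,((f,x),(f,x))$ is in both predicates.  In (3) the
  payload of $f\,x$ also has resource $m\,k$, so we can use
  \[
    \lambda f.\,\lambda x.\, \match f\,x\;
    \{\ms{l}(y) \Rightarrow \ms{l}(\langle y,(f,x)\rangle) \mid \ms{r}(y) \Rightarrow \ms{r}(\langle y,(f,x)\rangle)\}.
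  \]

  To see that the types are empty, we interpret types as ideals of the ring
  $R = \mathbb{F}_2[X,Y]/(X^2,XY,Y^2)$.  Products, $\oplus$, and $\one$ denote
  ideal product, ideal sum, and $R$.  The first three arrows denote the quotient
  $\{r \mid rA \subseteq B\}$.  The type $A \to B$ denotes $B$ if $A = R$, and $R$
  otherwise.  Finally $\forall$, $\mu$, and $\nu$ denote intersections and least
  and greatest fixed points.

  If $\Gamma \semi \Omega \vdash e : A$ and every type in $\Gamma$ denotes $R$,
  then the product of $\Omega$ is contained in $A$.  This follows by induction on
  the derivation.  Exchange uses commutativity, and ${\oplus}E$ uses
  distributivity.  For $\ms{rec}$ and $\ms{corec}$, interpret $\alpha$ as $B$.
  The type of $f$ then denotes $R$, and the premise gives $A(B) \subseteq B$ or
  $B \subseteq A(B)$, respectively.  Consequently every inhabited closed type
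  denotes $R$.

  Now take $\alpha = (X+Y)$, $\beta = (X)$, and $\gamma = (Y)$.  In all three
  cases $F = R$, so $E = \alpha \neq 0$.  The type can denote $R$ only if $E$ is
  contained in its result type.  In (1) and (2) that result is $\alpha^2 = 0$.
  For (3), taking $\delta = B$ and $\delta = B'$ shows
  $B \mathbin{\&} B' \subseteq B \cap B'$.  So the result is contained in
  $(\beta \cap \alpha) + (\gamma \cap \alpha) = 0$.
\end{proof}

Recursive arguments pose an obstacle of a different kind.  Let
$\mi{nat} = \mu\alpha.\,{\oplus}\{\ms{z} : \one, \ms{s} : \alpha\}$.  Over any
monoid, $[\mi{nat}]$ consists of the numerals at $\epsilon$.  So the expressions
in $\llb \mi{nat} \rarrow \mi{nat}\rrb$ at $\epsilon$ compute exactly the total
computable functions, and extensionally equal ones compute the same function.
By diagonalization, no recursively enumerable set of total programs contains an
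equivalent of each of them.  This rules out the converse at this type for our
type system, and for any other effective one whose programs terminate.

The converse does hold for each finite set of input shapes.  Consider types $A$
that follow the grammar of goal types, except that arbitrary data types may serve
as pattern types.  The list, tree, and fold types studied in~\cite{AMP25} are of
this form.  A \emph{finite part} of a data type $Q$ is a $\mu$-free type obtained
from $Q$ by finitely many unfoldings and deletions of summands.  Lists of length
at most $n$ are an example.  By induction on values, $[Q]$ is the union of the
predicates of its finite parts.  A \emph{finite approximation} of $A$ replaces
each data type that serves as a pattern type by a finite part.

\begin{corollary}[Recursive Arguments]
  \label{cor:finite}
  Let $A$ be a closed type of this form, and let
  $\epsilon \Vdash e \in \llb A\rrb$ over $G$.  For every finite approximation
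  $A'$ of $A$ there is a term $\vdash t : A'$ with $e \approx_{A'} t$.  The
  monoid $G$ may be replaced as in \autoref{thm:free} whenever that theorem
  applies to $A'$.
\end{corollary}
\begin{proof}
  Pattern types occur only in negative positions, so $[A] \subseteq [A']$ by
  monotonicity.  A $\mu$-free data type is a pattern type, so $A'$ is a goal
  type.
\end{proof}

\section{Related Work}

The predicate, its fundamental theorem for ordered, linear, and unrestricted
types, and the use of free monoids to obtain free theorems are due to Aberl\'e
et al.~\cite{AMP25,ACMP25}.  They build on the resource semantics of Reed and
Pfenning~\cite{Reed09,Reed10}, which relates substructural proofs to proofs
annotated with resources.  Zhao et al.~\cite{Zhao10} give a relation on open
terms for a linear polymorphic calculus.  We know of no earlier converse for a
resource-indexed predicate on closed untyped terms.  Modeling exchange by central
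elements is familiar from quantale semantics~\cite{Yetter90}.  Roshal and
Pfenning~\cite{Roshal26} develop the proof theory of a more general combination
of modes, with shift modalities that we do not treat.

The closest results without resources are the completeness theorems for
realizability: that of Hindley~\cite{Hindley83} for simple types, and those of
Farkh and Nour~\cite{Farkh98} and Pistone~\cite{Pistone19} for System F types
with only positive quantifiers.  Our restriction on $\forall$ and the use of
fresh variables as arguments come from this line of work, whose models contain
open terms.  \autoref{lm:reify} follows the pattern of normalization by
evaluation~\cite{Berger91}.  Constable and Bickford~\cite{Constable14} extract
intuitionistic proofs from uniform untyped evidence by symbolic evaluation.  What
we add is the recovery of a substructural typing from equations in a monoid.

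On the side of provability, Buszkowski~\cite{Buszkowski86} proved the Lambek
calculus with product complete for powersets of semigroups, using a labeled
calculus in which a label can be split into two formal parts.  Our component
letters are in the same spirit.  Pentus~\cite{Pentus95,Pentus98} proved
completeness for free semigroups and monoids.  \autoref{thm:free} is an analogue
for programs.  It does not reprove his theorem, because validity in language
models does not supply a realizer.  Its conclusion, in turn, concerns the
behavior of a given program and not only the existence of a proof.  Language
models are known to be incomplete in the presence of the unit or of the
additives; see Kanovich et al.~\cite{Kanovich20}.  \autoref{thm:limits} adapts
these phenomena to realizers.

Full completeness is known for various other models of linear and noncommutative
calculi, including games~\cite{Abramsky94}, Hopf algebras~\cite{Blute98}, and
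linear realizability~\cite{Abramsky05}.  Hasegawa~\cite{Hasegawa99} studies
Kripke-style logical predicates for linear type theories, and Bernardy and
Abel~\cite{Bernardy26} give a complete presheaf resource semantics for a linear
calculus with modalities.  In our setting the resources form a bare monoid, and
the realizers are ordinary closed programs.

\section{Conclusion}

At goal types, the monoid-indexed predicate describes exactly the behaviors of
well-typed programs.  For purely ordered and purely linear types, one free monoid
already does so.  The converse fails for hypotheses that are polymorphic or that
return units or sums, and for recursive arguments it holds at every finite
approximation.

We have not characterized the individual types at which the converse holds.  Nor
have we shown that the terms of \autoref{cor:finite} can be combined into one
program when general recursion is allowed.  The counterexample for sums relies on
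calling a function to learn its result and then returning it as if unused.  It
would be interesting to know whether a predicate whose test arguments can detect
such calls is complete at all prenex types without recursion.

\begin{thebibliography}{10}

\bibitem{ACMP25}
C.~B. Aberl{\'e}, Karl Crary, Chris Martens, and Frank Pfenning.
\newblock Substructural parametricity.
\newblock In {\em FSCD 2025}, LIPIcs 337, article 4, 2025.

\bibitem{AMP25}
C.~B. Aberl{\'e}, Chris Martens, and Frank Pfenning.
\newblock Substructural parametricity.
\newblock arXiv:2503.03153, 2025.

\bibitem{Abramsky94}
Samson Abramsky and Radha Jagadeesan.
\newblock Games and full completeness for multiplicative linear logic.
\newblock {\em Journal of Symbolic Logic}, 59(2):543--574, 1994.

\bibitem{Abramsky05}
Samson Abramsky and Marina Lenisa.
\newblock Linear realizability and full completeness for typed lambda-calculi.
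\newblock {\em Annals of Pure and Applied Logic}, 134:122--168, 2005.

\bibitem{Berger91}
Ulrich Berger and Helmut Schwichtenberg.
\newblock An inverse of the evaluation functional for typed $\lambda$-calculus.
\newblock In {\em LICS 1991}, pages 203--211, 1991.

\bibitem{Bernardy26}
Jean-Philippe Bernardy and Andreas Abel.
\newblock Arbitrary functors as modalities in a linear calculus.
\newblock arXiv:2610.23023, 2026.

\bibitem{Blute98}
Richard Blute and Philip Scott.
\newblock The shuffle {H}opf algebra and noncommutative full completeness.
\newblock {\em Journal of Symbolic Logic}, 63(4):1413--1436, 1998.

\bibitem{Buszkowski86}
Wojciech Buszkowski.
\newblock Completeness results for {L}ambek syntactic calculus.
\newblock {\em Zeitschrift f{\"u}r mathematische Logik und Grundlagen der
  Mathematik}, 32:13--28, 1986.

\bibitem{Constable14}
Robert Constable and Mark Bickford.
\newblock Intuitionistic completeness of first-order logic.
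\newblock {\em Annals of Pure and Applied Logic}, 165(1):164--198, 2014.

\bibitem{Farkh98}
Samir Farkh and Karim Nour.
\newblock R{\'e}sultats de compl{\'e}tude pour des classes de types du
  syst{\`e}me {AF2}.
\newblock {\em RAIRO Informatique Th{\'e}orique et Applications},
  31(6):513--537, 1998.

\bibitem{Hasegawa99}
Masahito Hasegawa.
\newblock Logical predicates for intuitionistic linear type theories.
\newblock In {\em TLCA 1999}, LNCS 1581, 1999.

\bibitem{Hindley83}
J.~Roger Hindley.
\newblock The completeness theorem for typing $\lambda$-terms.
\newblock {\em Theoretical Computer Science}, 22:1--17, 1983.

\bibitem{Kanovich20}
Max Kanovich, Stepan Kuznetsov, and Andre Scedrov.
\newblock Language models for some extensions of the {L}ambek calculus.
\newblock arXiv:2008.00070, 2020.

\bibitem{Mendler91}
Nax~Paul Mendler.
\newblock Inductive types and type constraints in the second-order lambda
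  calculus.
\newblock {\em Annals of Pure and Applied Logic}, 51:159--172, 1991.

\bibitem{Pentus95}
Mati Pentus.
\newblock Models for the {L}ambek calculus.
\newblock {\em Annals of Pure and Applied Logic}, 75:179--213, 1995.

\bibitem{Pentus98}
Mati Pentus.
\newblock Free monoid completeness of the {L}ambek calculus allowing empty
  premises.
\newblock In {\em Logic Colloquium '96}. Springer, 1998.

\bibitem{Pistone19}
Paolo Pistone.
\newblock On completeness and parametricity in the realizability semantics of
  {S}ystem {F}.
\newblock {\em Logical Methods in Computer Science}, 15(4:6), 2019.

\bibitem{Polakow99}
Jeff Polakow and Frank Pfenning.
\newblock Natural deduction for intuitionistic non-commutative linear logic.
\newblock In {\em TLCA 1999}, LNCS 1581, pages 295--309, 1999.

\bibitem{Reed09}
Jason Reed.
\newblock {\em A Hybrid Logical Framework}.
\newblock PhD thesis, Carnegie Mellon University, 2009.

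\bibitem{Reed10}
Jason Reed and Frank Pfenning.
\newblock A constructive approach to the resource semantics of substructural
  logics.
\newblock Manuscript, 2010.

\bibitem{Reynolds83}
John~C. Reynolds.
\newblock Types, abstraction, and parametric polymorphism.
\newblock In {\em Information Processing 83}, pages 513--523, 1983.

\bibitem{Roshal26}
Sophia Roshal and Frank Pfenning.
\newblock Ordered adjoint logic.
\newblock arXiv:2605.19112, 2026.

\bibitem{Stovring06}
Kristian St{\o}vring.
\newblock Extending the extensional lambda calculus with surjective pairing is
  conservative.
\newblock {\em Logical Methods in Computer Science}, 2(2:1), 2006.

\bibitem{Wadler89}
Philip Wadler.
\newblock Theorems for free!
\newblock In {\em FPCA 1989}, pages 347--359, 1989.

\bibitem{Yetter90}
David~N. Yetter.
\newblock Quantales and (noncommutative) linear logic.
\newblock {\em Journal of Symbolic Logic}, 55(1):41--64, 1990.

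\bibitem{Zhao10}
Jianzhou Zhao, Qi~Zhang, and Steve Zdancewic.
\newblock Relational parametricity for a polymorphic linear lambda calculus.
\newblock In {\em APLAS 2010}, LNCS 6461, pages 344--359, 2010.

\end{thebibliography}

\end{document}
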